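\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{model}[theorem]{Model}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expec}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bb}[1]{\tilde{#1}}

\tikzset{
  vx/.style={draw,circle,fill=black,inner sep=0pt,minimum width=4pt},
  hub/.style={draw,circle,thick,fill=white,inner sep=0pt,minimum width=15pt}
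}

\begin{document}

\title{One identity refutes the generalised bunkbed conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bunkbed conjecture asserts that, in percolation on two copies of a graph joined by vertical edges, a vertex $u$ is at least as likely to be connected to the copy of $v$ in its own layer as to the copy in the other layer.
Hollom proved that its analogues for site percolation, hypergraphs and directed graphs are false, each in a conditioned and an unconditioned form.

We give a short proof of all six statements.
It rests on a single identity, obtained by inclusion--exclusion over two cuts, which writes the difference of the two probabilities as minus a product of positive numbers.
No enumeration of configurations is needed.
Our directed examples are simple and acyclic, so we also recover a theorem of Przyby\l owski.
\end{abstract}

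\maketitle

\section{Introduction}
\label{sec:intro}

The bunkbed conjecture goes back to Kasteleyn in 1985 (see \cite[Remark 5]{BK}).
It was believed for almost forty years, and the first step in its disproof was Hollom's discovery \cite{Hol} that several natural variants of it are false.
The purpose of this paper is to give a simpler proof of that result.
We begin with the definitions, and then turn to earlier work.

\begin{definition}[Bunkbed structure]
Let $Q$ be a finite graph, hypergraph or digraph.
Its \emph{bunkbed} $\bb{Q}$ consists of two copies of $Q$, called \emph{bunks} $0$ and $1$, together with a \emph{vertical edge} $x^{(0)}x^{(1)}$ for every vertex $x$ of $Q$.
Here a superscript $(\alpha)$ denotes the copy in bunk $\alpha$.
Vertical edges can be crossed in both directions, even when $Q$ is a digraph.
\end{definition}

A percolation model retains a random set of edges of $\bb{Q}$.
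We write $x\to y$ if there is a path of retained edges from $x$ to $y$.
In a digraph the path must respect orientations, and in a hypergraph each step stays within a retained hyperedge.

\begin{definition}[Bunkbed gap]
Given a model and two vertices $u,v$ of $Q$, the \emph{gap} is
\[
\Delta=\Prob(u^{(0)}\to v^{(0)})-\Prob(u^{(0)}\to v^{(1)}).
\]
The \emph{bunkbed conjecture} for the model is the statement that $\Delta\geq 0$ always holds.
\end{definition}

For bond percolation on graphs, the inequality is known for complete graphs \cite{HL}, for complete bipartite graphs \cite{Ric}, and for any fixed graph when the retention probability is close to $1$ \cite{HKN}.
Linusson \cite{Lin} proposed a version for hypergraphs, and Leander \cite{Lea} one for digraphs.
The main theorem of \cite{Hol}, which we reprove, is the following.
We keep Hollom's names for the six models, and define them in Sections~\ref{sec:site} and~\ref{sec:models}.

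\begin{theorem}[Hollom]
\label{thm:main}
The bunkbed conjecture fails in each of the site percolation models $E_1$ and $E_2^T$, the hypergraph models $E_4^T$ and $E_5$, and the digraph models $E_6^{T,F}$ and $E_7$.
\end{theorem}

Hollom checks one graph by a table of cases, converts it into a hypergraph, and converts that into a digraph.
To reach the unconditioned models he proves a general form of Linusson's mirror argument \cite{Lin} and applies it three times.
Gladkov, Pak and Zimin \cite{GPZ} then disproved the original conjecture, using Hollom's hypergraph computation as an input; see also \cite{ALR} for the random cluster model.
The closest later work is that of Przyby\l owski \cite{Prz}, who found a simple acyclic digraph with negative gap.
His proof, which concerns bond percolation on digraphs, splits each connection event into six parts and compares them by several mirrorings and a case check.

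We replace these arguments by one formula, Lemma~\ref{lem:identity}, which applies directly to all the models.
The reason for the negative sign is as follows.
In our examples, a connection fails when one of two cuts is closed.
Neither cut involves both $u$ and $v$, so neither prefers one copy of $v$ to the other.
Closing both cuts, however, pushes six consecutive objects into alternate bunks, and so is more likely when the two ends are in opposite bunks.
The two ways of failing then overlap more, and their union is smaller.

It is the proof that is new, and the examples are adapted from \cite{Hol,Prz}.
Our graph is a rearrangement of Hollom's, and is the underlying graph of Przyby\l owski's basic digraph; he remarks in \cite{Prz} that it is a counterexample for $E_2^T$.
Our hypergraph is related to it as Hollom's hypergraph is to his graph, and our digraph is a subdivision of Przyby\l owski's.
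Both authors also use blow-ups to imitate vertical edges, as we do.
The use of symmetry in Lemma~\ref{lem:identity} can be seen as an algebraic form of the mirror argument, and a similar recursion for ladders appears in \cite{HKN}.
None of the results of these papers is used below.

\subsection{Paper overview}
Section~\ref{sec:prelims} proves the identity and a lemma on blow-ups.
Section~\ref{sec:site} treats site percolation.
The remaining four models are defined in Section~\ref{sec:models} and treated in Section~\ref{sec:constructions}.
Section~\ref{sec:conclusion} contains some closing remarks.

\section{Terminology and preliminary results}
\label{sec:prelims}

A vertex of $Q$ is a \emph{post} if its vertical edge is retained.
All our models, and all the events on which we condition when using the next formula, are invariant under exchanging the bunks.
Hence
\begin{equation}
\label{eq:gap}
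\Delta=\tfrac12\,\Expec S,\qquad\text{where}\qquad
S=\sum_{\alpha,\beta\in\{0,1\}}(-1)^{\alpha+\beta}\,\ind(u^{(\alpha)}\to v^{(\beta)}).
\end{equation}
If $u$ or $v$ is a post, then the terms cancel in pairs and $S=0$.

Each of our examples has a set $T=\{s,m,t\}$ of three special vertices, the \emph{hubs}.
Put
\[
(h_1,\dots,h_6)=(s,m,s,t,m,t),
\]
and let $N$ be the multigraph on $T$ whose $i$th edge joins $h_i$ to $h_{i+1}$, for $1\leq i\leq 5$ (see Figure~\ref{fig:site}).
For $X\subseteq\{0,1\}$, write $\sigma(X)=\sum_{\alpha\in X}(-1)^\alpha$.
A random subset of $\{0,1\}$ or of $\{0,1\}^2$ is \emph{symmetric} if its law is unchanged when the symbols $0$ and $1$ are swapped throughout.

In the following lemma, $X_i$ should be thought of as the set of bunks in which the $i$th object of a chain is present, and $R_i$ as the set of ways to step from that object to the next.

\begin{lemma}
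\label{lem:identity}
Let $X_1,\dots,X_6\subseteq\{0,1\}$ and $R_1,\dots,R_5\subseteq\{0,1\}^2$ be independent symmetric random sets, and put
\[
\sigma_i=\sigma(X_i),\qquad a_i=\Prob(X_i=\{0\}),\qquad b_i=\Prob((0,0)\in R_i)-\Prob((0,1)\in R_i).
\]
Let $L_i$ be the event that $R_i$ meets $X_i\times X_{i+1}$.
Let $C=L_3\cup\bigl((L_1\cup L_2)\cap(L_4\cup L_5)\bigr)$ be the event that $s$ and $t$ are connected in $N$ by the edges $i$ for which $L_i$ holds.
Then
\[
\Expec(\sigma_1\sigma_6\ind_C)=-2\,a_1\cdots a_6\,b_1\cdots b_5.
\]
\end{lemma}

\begin{proof}
Let $n_i=1-\ind_{L_i}$.
The event $C$ fails exactly when $L_1,L_2,L_3$ all fail or $L_3,L_4,L_5$ all fail, so
\[
\ind_C=1-n_1n_2n_3-n_3n_4n_5+n_1n_2n_3n_4n_5.
\]
Multiply by $\sigma_1\sigma_6$ and take expectations.
The first two terms on the right do not involve $X_6$, and the third does not involve $X_1$.
Since $\Expec\sigma_6=\Expec\sigma_1=0$, these three terms contribute nothing.

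For the last term, let $\Expec_i$ denote the average over $R_i$ and $X_{i+1}$, with the other sets fixed.
We claim that
\begin{equation}
\label{eq:step}
\Expec_i(n_i\sigma_{i+1})=-a_{i+1}b_i\,\sigma_i.
\end{equation}
Both sides are functions of $X_i$, and by symmetry both change sign when $0$ and $1$ are swapped in $X_i$.
So both vanish at $\varnothing$ and at $\{0,1\}$, and it is enough to compare them at $X_i=\{0\}$.
There the left side is
\[
a_{i+1}\Prob((0,0)\notin R_i)-a_{i+1}\Prob((0,1)\notin R_i)=-a_{i+1}b_i,
\]
as claimed.
Applying \eqref{eq:step} for $i=5,4,3,2,1$ in turn gives
\[
\Expec(\sigma_1n_1\cdots n_5\sigma_6)=(-1)^5a_2\cdots a_6\,b_1\cdots b_5\,\Expec(\sigma_1^2),
\]
and $\Expec(\sigma_1^2)=2a_1$.
\end{proof}

The lemma will be used when all the hubs are posts.
This is automatic in the \emph{conditioned} models, where the posts are prescribed.
In the \emph{unconditioned} models, each vertex of $\bb{Q}$ (for graphs) or each edge of $\bb{Q}$ (for hypergraphs and digraphs) is kept independently with probability $1/2$, and we arrange it by blowing up the hubs.

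Call a vertex \emph{solid} if it is a post and, in the case of a digraph, both copies of every edge at it are retained.
Form $Q_k$ from $Q$ by replacing each hub $h$ with $k$ \emph{twins}.
In a graph or digraph, each twin gets its own copy of every edge at $h$.
In a hypergraph, every hyperedge that contained $h$ now contains all its twins.

\begin{lemma}
\label{lem:blowup}
Suppose that $u,v\notin T$ and that no edge of $Q$ contains two hubs.
In the unconditioned model, the gap of $Q_k$ tends, as $k\to\infty$, to the gap of $Q$ conditioned on all the hubs being solid.
\end{lemma}

\begin{proof}
The twins of a hub are solid independently, with a positive probability that does not depend on $k$.
So, with probability tending to $1$, every hub has a solid twin.
Condition on the set of solid twins and, in this case, choose one for each hub.
Replacing every twin by the chosen one, in the same bunk, turns a retained path into a retained walk.
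The other twins may therefore be deleted without affecting any event $u^{(\alpha)}\to v^{(\beta)}$.
What is left is percolation on $\bb{Q}$, conditioned on the hubs being solid.
\end{proof}

\section{Site percolation}
\label{sec:site}

In site percolation on a graph $G$, a random set of vertices of $\bb{G}$ is \emph{open}, and an edge is retained when both its ends are open.

\begin{model}[$E_1$; unconditioned site percolation]
Each vertex of $\bb{G}$ is open independently with probability $1/2$.
\end{model}

\begin{model}[$E_2^T$; conditioned site percolation]
Both copies of each vertex in $T$ are open.
Every other vertex of $G$ is open in exactly one bunk, chosen uniformly and independently.
\end{model}

Let $G$ consist of the three hubs, a path $x_1x_2\dots x_6$, and the six edges $x_ih_i$.
Take $u=x_1$ and $v=x_6$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1]
  \node[hub] (S) at (0,-0.7) {$s$};
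  \node[hub] (M) at (1.7,0.8) {$m$};
  \node[hub] (T) at (3.4,-0.7) {$t$};
  \draw (S) to[bend left=20] node[above left] {$1$} (M);
  \draw (S) to[bend right=20] node[above left=-2pt] {$2$} (M);
  \draw (S) -- node[below] {$3$} (T);
  \draw (M) to[bend right=20] node[above right=-2pt] {$4$} (T);
  \draw (M) to[bend left=20] node[above right] {$5$} (T);
  \begin{scope}[shift={(4.3,0)}]
    \node[vx,label=below:$x_1$] (x1) at (1,0) {};
    \node[vx,label=above:$x_2$] (x2) at (2,0) {};
    \node[vx,label=below:$x_3$] (x3) at (3,0) {};
    \node[vx,label=below:$x_4$] (x4) at (4,0) {};
    \node[vx,label=above:$x_5$] (x5) at (5,0) {};
    \node[vx,label=below:$x_6$] (x6) at (6,0) {};
    \node[hub] (s) at (2,1) {$s$};
    \node[hub] (m) at (3.5,-1.1) {$m$};
    \node[hub] (t) at (5,1) {$t$};
    \draw (x1) -- (x2) -- (x3) -- (x4) -- (x5) -- (x6);
    \draw (x1) -- (s) -- (x3);
    \draw (x2) -- (m) -- (x5);
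    \draw (x4) -- (t) -- (x6);
  \end{scope}
\end{tikzpicture}
\caption{The multigraph $N$ (left) and the graph $G$ (right).}
\label{fig:site}
\end{figure}

\subsection{Conditioned site percolation}

\begin{proposition}
\label{prop:site}
The gap of $G$ in model $E_2^T$ is $-2^{-6}$.
\end{proposition}

\begin{proof}
Let $X_i$ be the set of bunks in which $x_i$ is open, and let $R_i=\{(0,0),(1,1)\}$, so that $b_i=1$.
The two copies of a hub are connected, and each open copy of $x_i$ is attached to $h_i$.
The only further connections between hubs come from the edges $x_ix_{i+1}$.
Some copy of $x_ix_{i+1}$ is retained exactly when $L_i$ holds, and it then connects $h_i$ to $h_{i+1}$.
Thus the hubs are connected just as they are in $N$, and
\begin{equation}
\label{eq:conn}
u^{(\alpha)}\to v^{(\beta)}\quad\text{if and only if}\quad \alpha\in X_1,\ \beta\in X_6,\text{ and }C\text{ holds}.
\end{equation}
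It follows that $S=\sigma_1\sigma_6\ind_C$.
By \eqref{eq:gap} and Lemma~\ref{lem:identity}, $\Delta=-a_1\cdots a_6$, and each $a_i$ is $1/2$.
\end{proof}

\subsection{Unconditioned site percolation}

The proof just given used only that the hubs are posts and that the $X_i$ are independent and symmetric.
It therefore applies to $E_1$ conditioned on the hubs being solid, where $a_i=1/4$ and so $\Delta=-2^{-12}$.
By Lemma~\ref{lem:blowup}, the graph $G_k$ is a counterexample for $E_1$ when $k$ is large.

\section{Models}
\label{sec:models}

In the remaining models it is the edges that are random.
Below, $\cH$ is a hypergraph, $D$ is a digraph, $T$ is a set of vertices, and $F$ is a set of edges of $D$.
All random choices are independent.

\begin{model}[$E_4^T$; conditioned hypergraphs]
The set of posts is exactly $T$.
Each hyperedge of $\cH$ is retained in exactly one bunk, chosen uniformly.
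\end{model}

\begin{model}[$E_5$; unconditioned hypergraphs]
Each edge of $\bb{\cH}$, vertical or not, is retained with probability $1/2$.
\end{model}

\begin{model}[$E_6^{T,F}$; conditioned digraphs]
The set of posts is exactly $T$.
The edges in $F$ are retained in both bunks, and every other edge of $D$ is retained in exactly one bunk, chosen uniformly.
\end{model}

\begin{model}[$E_7$; unconditioned digraphs]
Each edge of $\bb{D}$, vertical or not, is retained with probability $1/2$.
\end{model}

Hollom allows multiple edges in $E_7$, but we shall not need them.

\section{Construction of counterexamples}
\label{sec:constructions}

For each of the two structures, one argument covers both the conditioned model and the unconditioned model given that the hubs are solid.

\subsection{Hypergraphs}

Let $\cH$ have as vertices $y_0,\dots,y_6$ and the three hubs, and as hyperedges
\[
e_i=\{y_{i-1},y_i,h_i\},\qquad 1\leq i\leq 6.
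\]
Take $u=y_0$ and $v=y_6$.

\begin{proposition}
\label{prop:hyper}
The gap of $\cH$ is $-2^{-6}$ in model $E_4^T$, and is $-2^{-19}$ in model $E_5$ conditioned on the hubs being solid.
\end{proposition}

\begin{proof}
Since $S=0$ when $u$ or $v$ is a post, we condition on neither being a post.
Let $X_i$ be the set of bunks in which $e_i$ is retained.
Let $R_i=\{0,1\}^2$ if $y_i$ is a post, and $R_i=\{(0,0),(1,1)\}$ otherwise.
These sets are independent and symmetric, and $b_i$ is the probability that $y_i$ is not a post.

Each retained copy of $e_i$ is attached to $h_i$.
Away from the hubs, hyperedges meet only at $y_1,\dots,y_5$.
Retained copies of $e_i$ and $e_{i+1}$ are joined at $y_i$, directly or by its vertical edge, exactly when $L_i$ holds.
Finally, $u$ lies only in $e_1$ and $v$ only in $e_6$.
So \eqref{eq:conn} holds again, and Lemma~\ref{lem:identity} shows that the conditional gap is $-a_1\cdots a_6\,b_1\cdots b_5$.

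In $E_4^T$ we have $a_i=1/2$ and $b_i=1$, and $u,v$ are never posts.
In $E_5$ we have $a_i=1/4$ and $b_i=1/2$, and the probability that neither $u$ nor $v$ is a post is $1/4$.
This gives the stated values.
\end{proof}

By Lemma~\ref{lem:blowup}, the hypergraph $\cH_k$ is a counterexample for $E_5$ when $k$ is large.

\begin{remark}
To keep all hyperedges of size at most three, one can follow \cite{Hol} and attach $k$ pendant edges of size two to each hub, in place of the blow-up.
Their only effect is to join the two copies of a hub, which they do with probability at least $1-(7/8)^k$.
The gap therefore has the same limit.
\end{remark}

\subsection{Directed graphs}

Let $D$ be the union of the \emph{zigzag}
\[
x_1\rightarrow x_2\leftarrow x_3\rightarrow x_4\leftarrow x_5\rightarrow x_6
\]
and the three directed paths
\[
x_1\,s\,z_3\,x_3,\qquad x_2\,z_2\,m\,z_5\,x_5,\qquad x_4\,z_4\,t\,x_6,
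\]
as in Figure~\ref{fig:directed}.
Take $u=x_1$ and $v=x_6$, and let $F$ consist of the six edges with an end in $T$.
Every edge points forwards in the order in which the three paths list the vertices, so $D$ and all the $D_k$ are simple and acyclic.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=1.1,>=stealth]
  \node[vx,label=below:$x_1$] (x1) at (1,0) {};
  \node[vx,label=above:$x_2$] (x2) at (2,0) {};
  \node[vx,label=below:$x_3$] (x3) at (3,0) {};
  \node[vx,label=below:$x_4$] (x4) at (4,0) {};
  \node[vx,label=above:$x_5$] (x5) at (5,0) {};
  \node[vx,label=below:$x_6$] (x6) at (6,0) {};
  \node[hub] (s) at (1.6,1.1) {$s$};
  \node[hub] (m) at (3.5,-1.1) {$m$};
  \node[hub] (t) at (5.4,1.1) {$t$};
  \node[vx,label=above:$z_3$] (z3) at (2.6,1.1) {};
  \node[vx,label=above:$z_4$] (z4) at (4.4,1.1) {};
  \node[vx,label=below:$z_2$] (z2) at (2.5,-1.1) {};
  \node[vx,label=below:$z_5$] (z5) at (4.5,-1.1) {};
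  \foreach \a/\b in {x1/x2,x3/x2,x3/x4,x5/x4,x5/x6,z3/x3,x2/z2,z5/x5,x4/z4}
    {\draw[->] (\a) -- (\b);}
  \foreach \a/\b in {x1/s,s/z3,z2/m,m/z5,z4/t,t/x6}
    {\draw[->,line width=1.5pt] (\a) -- (\b);}
\end{tikzpicture}
\caption{The digraph $D$, with the edges of $F$ in bold.}
\label{fig:directed}
\end{figure}

\begin{proposition}
\label{prop:directed}
The gap of $D$ is $-2^{-9}$ in model $E_6^{T,F}$, and is $-2^{-19}$ in model $E_7$ conditioned on the hubs being solid.
\end{proposition}

\begin{proof}
In both cases the hubs are solid, and we again condition on neither $u$ nor $v$ being a post.
Choose bunks $\alpha,\beta$ uniformly and independently of everything else, and put $X_1=\{\alpha\}$ and $X_6=\{\beta\}$.
For $2\leq i\leq 5$, let $X_i$ be the set of bunks in which the edge between $x_i$ and $z_i$ is retained, enlarged to $\{0,1\}$ if it is non-empty and $x_i$ is a post.
Because $h_i$ is solid, $X_i$ records which copies of $x_i$ lead through $z_i$ to $h_i$ (for $i=2,4$), or can be reached through $z_i$ from $h_i$ (for $i=3,5$).
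Let $R_i$ consist of the pairs $(\gamma,\gamma)$ such that the $i$th edge of the zigzag is retained in bunk $\gamma$.
These sets are independent and symmetric, with $a_1=a_6=1/2$ and $b_i=1/2$.

Now start from $u^{(\alpha)}$.
The hub $s$ is always reached.
The only way into $x_3$ is from $s$, and the only way into $x_5$ is from $m$.
Hence
\begin{enumerate}
\item $m$ is reached if and only if $L_1$ or $L_2$ holds;
\item $t$ is reached if and only if $L_3$ holds, or $m$ is reached and $L_4$ holds;
\item $v^{(\beta)}$ is reached if and only if $t$ is reached, or $m$ is reached and $L_5$ holds.
\end{enumerate}
Together these say that $u^{(\alpha)}\to v^{(\beta)}$ if and only if $C$ holds.
As $\sigma_1\sigma_6=(-1)^{\alpha+\beta}$, averaging over $\alpha$ and $\beta$ gives $\Expec S=4\,\Expec(\sigma_1\sigma_6\ind_C)$.
By Lemma~\ref{lem:identity}, the conditional gap is $-2^{-5}a_2a_3a_4a_5$.

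In $E_6^{T,F}$ these four $a_i$ equal $1/2$, and $u,v$ are never posts.
In $E_7$ they equal $1/8$, and the probability that neither $u$ nor $v$ is a post is $1/4$.
This gives the stated values.
\end{proof}

By Lemma~\ref{lem:blowup}, the digraph $D_k$ is a counterexample for $E_7$ when $k$ is large.
This completes the proof of Theorem~\ref{thm:main}.
Since $D_k$ is simple and acyclic, it also proves the main theorem of \cite{Prz}.

\section{Conclusion}
\label{sec:conclusion}

All six counterexamples owe their sign to the factor $(-1)^5$ in the proof of Lemma~\ref{lem:identity}; the particular model affects only the positive numbers $a_i$ and $b_i$.
These remain positive if the probability $1/2$ in the unconditioned models is replaced by any $p\in(0,1)$.
So $G_k$, $\cH_k$ and $D_k$ are counterexamples for each such $p$, once $k$ is large in terms of $p$.
For $p=1/2$, every twin is solid with probability at least $1/32$, so the error in Lemma~\ref{lem:blowup} is at most $6(31/32)^k$, and $k=512$ is enough in all three cases.

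We have not reproved the failure of the original conjecture.
In bond percolation on $G$, a path can run through $x_i$ while $x_i$ is not attached to its hub, so the connections between hubs are no longer described by $N$.
In \cite{GPZ} the corresponding difficulty is overcome by large gadgets and a separate estimate.

\begin{question}
Is there a counterexample for bond percolation on undirected graphs whose gap is given by a product formula like that of Lemma~\ref{lem:identity}?
\end{question}

\begin{thebibliography}{10}

\bibitem{ALR}
A.~Ayyer, S.~Linusson and M.~Ravichandran,
\emph{The bunkbed problem and the random cluster model},
arXiv:2509.18788 (2025).

\bibitem{BK}
J.~van den Berg and J.~Kahn,
\emph{A correlation inequality for connection events in percolation},
Ann. Probab. \textbf{29} (2001), 123--126.

\bibitem{GPZ}
N.~Gladkov, I.~Pak and A.~Zimin,
\emph{The bunkbed conjecture is false},
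Proc. Natl. Acad. Sci. USA \textbf{122} (2025), e2420725122.

\bibitem{HL}
P.~van Hintum and P.~Lammers,
\emph{The bunkbed conjecture on the complete graph},
European J. Combin. \textbf{76} (2019), 175--177.

\bibitem{Hol}
L.~Hollom,
\emph{The bunkbed conjecture is not robust to generalisation},
European J. Combin. \textbf{128} (2025), 104188; arXiv:2406.01790.

\bibitem{HKN}
T.~Hutchcroft, A.~Kent and P.~Nizi\'c-Nikolac,
\emph{The bunkbed conjecture holds in the $p\uparrow1$ limit},
Combin. Probab. Comput. \textbf{32} (2023), 363--369.

\bibitem{Lea}
M.~Leander,
\emph{On the bunkbed conjecture},
thesis, Stockholm University, 2009.

\bibitem{Lin}
S.~Linusson,
\emph{On percolation and the bunkbed conjecture},
Combin. Probab. Comput. \textbf{20} (2011), 103--117; erratum, 2019.

\bibitem{Prz}
T.~Przyby\l owski,
\emph{The acyclic directed bunkbed conjecture is false},
arXiv:2506.22284 (2025).

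\bibitem{Ric}
T.~Richthammer,
\emph{Bunkbed conjecture for complete bipartite graphs and related classes of graphs},
arXiv:2204.12931 (2022).

\end{thebibliography}

\end{document}
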